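\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\orig}{\mathcal{O}}
\newcommand{\half}{\textup{\texttt{HALFWAY}}}
\newcommand{\laswag}{\textup{\texttt{LA-SWAG}}}

\title{Learning-Augmented Online TSP by Stopping Halfway}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the Online Traveling Salesperson Problem with predicted request
locations. Bampis et al.\ (ESA 2023) gave a single-exponential time algorithm
for general metric spaces with competitive ratio $\min\{3/2+5\eta,\,11/4\}$ in
the closed variant and $\min\{3/2+5\eta,\,17/6\}$ in the open one, where $\eta$
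is the prediction error.

We give a short proof of the stronger bound $\min\{3/2+5\eta,\,5/2\}$ for both
variants at once. The server waits until a time $T$, walks for at most $T$ time
units, and then stands still until the last request appears. The analysis
consists of looking at an optimal solution at half of its makespan. In the open
variant, robustness $5/2$ is the best possible for consistency $3/2$. We also
give short proofs of the guarantees of the original algorithm, and match or
improve its running times on general metrics, trees, rings and flowers.
\end{abstract}

\section{Introduction}

In the Online Traveling Salesperson Problem (OLTSP) of Ausiello et
al.~\cite{AFLST}, requests appear over time in a metric space. A server of unit
speed starts at the origin, has to visit each request after its release, and
wants to finish as early as possible. It must end at the origin in the
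\emph{closed} variant and may end anywhere in the \emph{open} one. In general
metric spaces, no deterministic algorithm is better than $2$-competitive for
either variant~\cite{AFLST}.

Predictions allow one to go below this bound. In the model of Gouleakis, Lakis
and Shahkarami~\cite{GLS}, who studied the line, the algorithm receives a
predicted location for every request and no information on the release times.
For perfect predictions, Bampis, Escoffier, Hahn and Xefteris~\cite{BEHX}
obtained the ratio $3/2$ in general metric spaces, in factorial time. This ratio
is optimal for both variants~\cite{BEHX,GLS}.

Our subject is the main result of Bampis, Escoffier, Gouleakis, Hahn, Lakis,
Shahkarami and Xefteris~\cite{Source}. Their algorithm \laswag{} is
$(3/2+5\eta)$-competitive for prediction error $\eta$. Its ratio never exceeds
$11/4$ in the closed variant and $17/6$ in the open one. It runs in
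single-exponential time in general, in polynomial time on rings, and in
fixed-parameter tractable (FPT) time on trees and flowers.

\subsection{Our contributions and techniques}

We obtain all of these guarantees, with better robustness, from a simpler
algorithm that we call \half.

\begin{theorem}[Consistency, Smoothness and Robustness]\label{th:main}
\half{} is $\min\{3/2+5\eta,\,5/2\}$-competitive in general metric spaces, for
both the closed and the open variant.
\end{theorem}

The entire proof is Lemma~\ref{lem:opt} and Section~\ref{sec:half}. In the open
variant, no $3/2$-consistent algorithm is better than
$5/2$-robust~\cite[Section~4.2]{Source}, so Theorem~\ref{th:main} closes the gap
left there at consistency $3/2$. Two changes make the proof short.

The first concerns when to start. The algorithms of~\cite{BEHX,Source} wait until
some short route has half of \emph{its own length} released, and then select a
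second route by a minimization. Their analyses distinguish cases according to
the position of the optimal server along its route, and in~\cite{Source} also
according to whether the starting time is a release time. We instead compare the
unreleased part of a route with \emph{the clock}. An optimal route passes this
test at half of its makespan, and any route that passes is good enough. The
second route and the case analysis are then unnecessary.

The second concerns when to stop. A server that starts at time $T$ and walks at
most $T$ is within distance $t/2$ of the origin at every time $t$. This
observation replaces the four robustness lemmas of~\cite{Source}.

Theorems~1--4 of~\cite{Source} are stated for the particular algorithm \laswag.
We prove them in that form too. Section~\ref{sec:laswag}, which is independent
of Section~\ref{sec:half}, shows the following.

\begin{theorem}[The Original Algorithm~\cite{Source}]\label{th:laswag}
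With any domination oracle, \laswag{} is $(3/2+5\eta)$-competitive for both
variants. It is $11/4$-robust for the closed variant ($5/2$-robust in trees and
Euclidean spaces) and $17/6$-robust for the open variant ($8/3$-robust in
trees).
\end{theorem}

Sections~\ref{sec:general} and~\ref{sec:fpt} deal with running times. We cut a
route at its first unreleased request and view the space from that point. As
both parts of the route contain this point, a single argument handles the open
and the closed variant on trees, and the ``sensible sets'' of~\cite{Source} are
not needed.

\begin{theorem}[Running Times]\label{th:time}
Both \half{} and \laswag{} (with a suitable domination oracle) can be implemented
within the time bounds in the last two columns of Table~\ref{tab}.
\end{theorem}

\begin{table}[ht]
\centering
\caption{Running times for $n$ requests, $l$ leaves and $m$ petals.}\label{tab}
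\medskip
\begin{tabular}{|c|c|c|c|c|}
\hline
 & \multicolumn{2}{c|}{Bampis et al.~\cite{Source}}
 & \multicolumn{2}{c|}{This paper}\\ \cline{2-5}
 & Closed & Open & Closed & Open\\ \hline
General & $O(n^2 2^n)$ & $O(n^2 2^n)$ & $O(n^2 2^n)$ & $O(n^2 2^n)$\\
Tree    & $O(2^l n^3)$ & $O(2^l n^4)$ & $O(2^l n^3)$ & $O(2^l n^3)$\\
Ring    & $O(n^3)$     & $O(n^5)$     & $O(n^3)$     & $O(n^5)$\\
Flower  & $O(6^m n^3)$ & $O(6^m n^5)$ & $O(4^m n^3)$ & $O(4^m n^5)$\\ \hline
\end{tabular}
\end{table}

\subsection{Further related works}

Several of our ingredients are borrowed. Waiting at the origin and judging a
route by its length and its unreleased part are due to~\cite{BEHX}.
From~\cite{Source} we take the breaking rule, the detours from predicted to true
locations, the comparison with the instance in which the predictions are
correct, and the notion of domination. The family of orders in
Section~\ref{sec:general}, the ideas of enumerating sets of leaves and of cutting
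petals at their midpoints, and the routines of Section~\ref{sec:tsp} also
follow~\cite{Source}.

Waiting until a schedule is short compared with the current time is the
principle of the \textsc{Smartstart} algorithm of Ascheuer, Krumke and
Rambau~\cite{AKR}. Keeping the distance to the origin below a fixed fraction of
the current time is a known device in open OLTSP without predictions; see
Lipmann~\cite{Lipmann}, Bonifaci and Stougie~\cite{BS}, and recently Balig\'acs,
Disser and Thelen~\cite{BDT}. Other prediction models for OLTSP are studied
in~\cite{Bernardini,Hu,Liang}.

\section{Preliminaries}

\paragraph*{The problem.}
As in~\cite{Source}, a general metric space is one in which any two points $x,y$
are joined by a continuous path of length $d(x,y)$. The origin is $\orig$.
Request $i\in\{1,\dots,n\}$ has a location $x_i$, a release time $t_i\ge0$ and a
prediction $p_i$. The algorithm knows $p_1,\dots,p_n$ from the start and learns
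$(x_i,t_i)$ at time $t_i$. Request $i$ counts as released at time $t$ if
$t_i\le t$. We write $\alg$ and $\opt$ for the makespans of the algorithm and of
an optimal offline solution, and $|W|$ for the length of a walk $W$.

Let $t_f=\max_i t_i$, and let $F$ be the length of a shortest walk from $\orig$
through all the $x_i$ (and back to $\orig$ in the closed variant). Clearly
$t_f\le\opt$ and $F\le\opt$.

\paragraph*{Prediction error.}
Put $\Delta=\sum_i d(x_i,p_i)$ and $\eta=\Delta/F$, so that
$\Delta\le\eta\cdot\opt$. An upper bound on $\alg/\opt$ is called
\emph{consistency} if it holds for $\eta=0$, \emph{smoothness} if it is a
continuous function of $\eta$, and \emph{robustness} if it is a constant valid
for all $\eta$.

\paragraph*{Routes.}
The \emph{route} of an order $\sigma$ of the requests starts at $\orig$ and joins
the \emph{stops} $p_{\sigma[1]},\dots,p_{\sigma[n]}$ by shortest paths, returning
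to $\orig$ in the closed variant. Let $\ell_\sigma$ be its length. Let
$u_\sigma(t)$ be the length of its suffix that begins at the first stop whose
request is unreleased at time $t$, and $u_\sigma(t)=0$ if there is no such stop.
This is a non-increasing, right-continuous step function of $t$, and its value
is known at time $t$.

Consider the offline instance with requests $(p_i,t_i)$. Let $H\ge t_f$ be its
optimal makespan and $\sigma^*$ the order of service in an optimal solution.

\begin{lemma}\label{lem:opt}
We have $H\le\opt+2\Delta$, $\ \ell_{\sigma^*}\le H$, and
$u_{\sigma^*}(t)\le H-t$ for $0\le t\le H$.
\end{lemma}

\begin{proof}
In an optimal solution of the true instance, insert a round trip
$x_i\to p_i\to x_i$ when request $i$ is served. This adds $2\Delta$ and visits
each $p_i$ no earlier than $t_i$, which gives the first inequality. The other two
hold because a solution of makespan $H$ serves the stops in the order $\sigma^*$,
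and it serves a stop that is unreleased at time $t$ only after time $t$.
\end{proof}

\section{Wait, walk and wait again: the HALFWAY algorithm}\label{sec:half}

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm} \half
\begin{enumerate}
\item Wait at $\orig$ until the first time $T$ at which some order $\sigma$
satisfies
\begin{equation}\label{eq:start}
\ell_\sigma\le 2T\qquad\text{and}\qquad u_\sigma(T)\le T .
\end{equation}
\item Let $W$ be the route of $\sigma$ with a round trip $p_i\to x_i\to p_i$
inserted at the stop of each request $i$. Follow $W$ until having walked distance
$T$, or having reached the first stop unreleased at time $T$, or the end of $W$.
Then stand still.
\end{enumerate}
\emph{Breaking rule.} At time $t_f$, abandon these steps and serve the remaining
requests along a shortest walk (ending at $\orig$ in the closed variant).
\end{minipage}}
\end{center}

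The algorithm is online: Step~2 uses true locations only of requests released by
time $T$, and $t_f$ is recognized because $n$ is known. In the analysis, $T$ and
$W$ are defined as above even if the breaking rule applies before time $T$.
Theorem~\ref{th:main} follows at once from the next two lemmas.

\subsection{Smoothness}

\begin{lemma}
\half{} satisfies $\alg\le\frac32\opt+5\Delta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:opt}, the order $\sigma^*$ satisfies~\eqref{eq:start} at time
$H/2$. Hence
\[
2T\le H\le\opt+2\Delta .
\]
The part of $W$ beyond the stopping point of Step~2 has length at most
$\max\{\ell_\sigma-T,\,u_\sigma(T)\}+2\Delta\le T+2\Delta$. Consider a server
that completes the walk of Step~2, which it does by time $2T$, waits until $t_f$
if necessary, and then walks the rest of $W$. This is a feasible solution.
\half{} agrees with it up to time $t_f$ and continues optimally from there, so
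\[
\alg\le\max\{2T,t_f\}+T+2\Delta
\le(\opt+2\Delta)+\bigl(\tfrac12\opt+\Delta\bigr)+2\Delta .\qedhere
\]
\end{proof}

\subsection{Robustness}

\begin{lemma}
\half{} satisfies $\alg\le\frac52\opt$.
\end{lemma}

\begin{proof}
Before $t_f$ the server moves only during $[T,2T]$. So at time $t_f$ it has
either not moved, or walked at most $\min\{T,\,t_f-T\}\le t_f/2$. It can return to
$\orig$ and then follow the walk of length $F$. Thus
$\alg\le t_f+t_f/2+F\le\frac52\opt$.
\end{proof}

\section{The original guarantees: the LA-SWAG algorithm}\label{sec:laswag}

We now prove Theorem~\ref{th:laswag}. Put
$c_\sigma(t)=\max\{\ell_\sigma/2,\,u_\sigma(t)\}$. In the notation
of~\cite{Source}, $u_\sigma=(1-\alpha_\sigma)\ell_\sigma$ and
$c_\sigma=(1-\beta_\sigma)\ell_\sigma$, and the definitions given there read as
follows.

\begin{definition}[Domination]
An order $\tau$ \emph{dominates} $\sigma$ at time $t$ if
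$\ell_\tau\le\ell_\sigma$ and $u_\tau(t)\le u_\sigma(t)$. A \emph{domination
oracle} supplies sets $\mathcal S(t)$ of orders, growing with $t$ and updated at
release times, such that some member of $\mathcal S(t)$ dominates $\sigma^*$ at
time $t$.
\end{definition}

\laswag{} waits at $\orig$ until the first time $T$ at which some
$\sigma\in\mathcal S(T)$ has $u_\sigma(T)\le\ell_\sigma/2\le T$. It picks
$\sigma_1\in\mathcal S(T)$ minimizing $c_{\sigma_1}(T)$. For each request $i$ in
the order $\sigma_1$, it goes to $p_i$, waits for the release, and goes to $x_i$.
In the closed variant it then returns to $\orig$. It uses the same breaking rule
as \half. We write $c=c_{\sigma_1}(T)$. The order that triggers the start shows
that $c\le T$.

\subsection{Smoothness}

We claim that $T+c\le H$. This is clear if $T=0$. Otherwise let $t<T$, and let
$\sigma\in\mathcal S(t)$ dominate $\sigma^*$ at time $t$. If
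$u_\sigma(t)>\ell_\sigma/2$, then $t<t_f\le H$, and Lemma~\ref{lem:opt} gives
$t+c_\sigma(t)=t+u_\sigma(t)\le H$. If not, then $t<\ell_\sigma/2$ because the
server has not started, and $t+c_\sigma(t)<\ell_\sigma\le H$. Since
$\sigma\in\mathcal S(T)$, we have $c\le c_\sigma(T)\le c_\sigma(t)$. So
$t+c\le H$ for all $t<T$, which proves the claim. As $c\le T$, it follows that
$c\le H/2$.

The breaking rule can only help, so we ignore it. If the server never waits
after $T$, it finishes by time $T+\ell_{\sigma_1}+2\Delta$, by the triangle
inequality. Otherwise its last wait ends by time $t_f$, at a stop that was
unreleased at time $T$, and at most $u_{\sigma_1}(T)+2\Delta$ remains to be
walked. Therefore
\[
\alg\le\max\{T+2c,\;t_f+c\}+2\Delta\le H+c+2\Delta
\le\tfrac32H+2\Delta\le\tfrac32\opt+5\Delta .
\]

\subsection{Robustness}

Here we merge the four arguments of~\cite{Source} into one. If $T\ge t_f$, then
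$\alg\le t_f+F\le2\,\opt$, so assume $T<t_f$. Let $\Gamma$ be the walk of length
$F$ and $e$ its endpoint ($e=\orig$ in the closed variant). Let $z$ be the
position of the server at time $t_f$, and put $D=\min\{d(z,\orig),d(z,e)\}$. The
server can traverse $\Gamma$ from either end, and it did not move before $T$, so
\[
\alg\le 2\,\opt+D\qquad\text{and}\qquad D\le\opt-T .
\]
The point $z$ lies on a shortest path between a prediction $p$ and a point $x$ of
$\Gamma$ (a true location or $\orig$). Since $\ell_{\sigma_1}\le2T$, we have
$d(\orig,p)\le\kappa T$, with $\kappa=1$ in the closed variant and $\kappa=2$ in
the open one. Going from $z$ to $\orig$ via $p$ and to $e$ via $x$ gives
\[
2D\le d(\orig,p)+d(p,x)+d(x,e)\le 2d(\orig,p)+d(\orig,x)+d(x,e)\le2\kappa T+F .
\]
Together with $D\le\opt-T$, this yields $D\le\frac{\kappa+1/2}{\kappa+1}\opt$,
and hence the ratios $11/4$ and $17/6$.

In a tree, $z$ lies on the path from $\orig$ to $p$, or on the path from $\orig$
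to $x$ and hence on $\Gamma$. Thus $D\le\max\{\kappa T,F/2\}$. The same holds for
the closed variant in Euclidean space, by convexity of the norm and
$d(\orig,x)\le F/2$. Together with $D\le\opt-T$, this yields
$D\le\frac{\kappa}{\kappa+1}\opt$, and hence the ratios $5/2$ and $8/3$. This
completes the proof of Theorem~\ref{th:laswag}.\qed

\section{Single-exponential time in general metrics}\label{sec:general}

Call a family of orders \emph{dominating} at time $t$ if every order is dominated
at time $t$ by one of its members. This depends only on the set $R$ of released
requests, which takes at most $n$ values before $t_f$.

\begin{lemma}\label{lem:time}
Suppose we are given a dominating family for each set $R$ that occurs before
$t_f$, with $N$ orders in total. Then both algorithms run in time $O(nN)$, plus
the time to compute one shortest walk for the breaking rule.
\end{lemma}

\begin{proof}
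Store all orders received so far. Domination preserves~\eqref{eq:start}, so
\half{} needs no other orders. The stored orders also form a domination oracle.
(Formally, add an order of minimum length at time $t_f$; it is never used.) For
each order, keep its suffix lengths and a pointer to its first unreleased stop.
The pointer only moves forward, so an order costs $O(n)$ over the whole run.
Between two releases all the $u_\sigma$ are constant, so one scan of the stored
orders per release determines when to start.
\end{proof}

From now on we fix a time $t<t_f$ and its set $R$. For a set $S$ of requests and
$j\notin S$, let $\sigma(S,j)$ be an order that lists $S$, then $j$, then all
other requests, such that the parts of its route before and after stop $j$ are
both as short as possible.

\begin{definition}[Split]
A \emph{split} at $j\notin R$ consists of a walk $A$ from $\orig$ to $p_j$ and a
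walk $B$ from $p_j$ (to $\orig$ in the closed variant), such that together they
visit all predictions and $B$ visits those of all unreleased requests.
\end{definition}

Cutting the route of an order $\sigma$ at its first unreleased stop gives a split
with $|A|+|B|=\ell_\sigma$ and $|B|=u_\sigma(t)$. Conversely, take a split at
$j$ and a set $S\subseteq R$ such that $A$ visits the predictions of $S$ and $B$
visits those of all other requests. By shortcutting $A$ and $B$,
\begin{equation}\label{eq:dom}
\ell_{\sigma(S,j)}\le|A|+|B|\qquad\text{and}\qquad u_{\sigma(S,j)}(t)\le|B| .
\end{equation}
In particular, the orders $\sigma(S,j)$ with $S\subseteq R$ and $j\notin R$ form
a dominating family.

There are at most $n2^n$ pairs $(S,j)$ over the whole run, and $\sigma(S,j)$ does
not depend on $t$. The length $a(S,j)$ of its first part obeys the
Bellman--Held--Karp recurrence~\cite{Bellman,HK}
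\[
a(\emptyset,j)=d(\orig,p_j),\qquad
a(S,j)=\min_{i\in S}\bigl(a(S\setminus\{i\},i)+d(p_i,p_j)\bigr).
\]
The second parts, read backwards, obey the same recurrence, with initial value
$0$ in the open variant. So all these orders can be computed in time
$O(n^22^n)$, as can the walk for the breaking rule. Lemma~\ref{lem:time} gives
the first row of Table~\ref{tab}.

\section{Polynomial/FPT time on trees, rings and flowers}\label{sec:fpt}

In these spaces few sets $S$ are needed. Say that a walk \emph{owns} a piece of
the space if it visits all predictions in that piece. Suppose that $k$ pieces,
possibly overlapping, cover the predictions, and that each is owned by one of the
walks of a split $(A,B)$. Let $S$ consist of the released requests predicted in
pieces owned by $A$. Every other request is unreleased or is predicted in a piece
owned by $B$, so~\eqref{eq:dom} holds. Thus it suffices to try the $2^k$ sets of
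pieces, for each $j$.

Each order $\sigma(S,j)$ can be computed in time $O(n)$
(Section~\ref{sec:tsp}). By Lemma~\ref{lem:time}, dominating families of $K$ such
orders give a total running time of $O(n^2K)$. The remaining rows of
Table~\ref{tab} therefore follow from Lemmas~\ref{lem:tree}
and~\ref{lem:flower}.

\subsection{Trees}

Requests may lie anywhere on the edges, and leaf edges may be infinite.

\begin{lemma}[Trees]\label{lem:tree}
On a tree with $l$ leaves, we can list $O(2^ln)$ pairs $(S,j)$ whose orders form
a dominating family, in either variant.
\end{lemma}

\begin{proof}
For a split $(A,B)$ at $j$, take as pieces the paths from $p_j$ to the leaves. On
each of them, the prediction farthest from $p_j$, if any, is visited by $A$ or by
$B$. That walk also contains $p_j$, so it owns the piece.
\end{proof}

\subsection{Rings and flowers}

A flower consists of $m$ circles (petals) and a half-line (the stem), glued
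together at $\orig$. A ring is a single petal without a stem.

\begin{lemma}[Flowers]\label{lem:flower}
On a flower with $m$ petals, we can list $O(4^mn)$ pairs $(S,j)$ in the closed
variant, and $O(4^mn^3)$ in the open one, whose orders form a dominating family.
\end{lemma}

\begin{proof}
We modify a given split, without increasing $|B|$ or $|A|+|B|$, until all pieces
are owned. First, consider the last visit of $B$ to the prediction of each
unreleased request, and move the cut forward to the earliest of these visits.
This gives a split at some $j$ in which $B$ never returns to $p_j$. Now cut the
flower at $\orig$, at $p_j$, and at the point of each petal opposite to $\orig$.
There are at most $2m+2$ pieces. Those on the stem are owned, as in
Lemma~\ref{lem:tree}.

Let $Z$ be a petal such that $B$ does not end in $Z\setminus\{\orig\}$, and let
$\orig'$ be its point opposite to $\orig$. If $B$ misses $Z$, then $A$ owns $Z$.
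Otherwise put $z=p_j$ if $p_j\in Z$, and $z=\orig$ if not. The portions of $A$
and $B$ in $Z$ form a walk $A_Z$ from $\orig$ to $z$ and a walk $B_Z$ from $z$ to
$\orig$. These two points divide $Z$ into a short arc and a long arc through
$\orig'$ (a point and a full loop if $z=\orig$). Each of $A_Z$ and $B_Z$ covers
at least one of the arcs. We apply the first case that holds.
\begin{itemize}
\item \emph{$A_Z$ visits $\orig'$.} Then it is at least as long as either arc.
Choose an arc covered by $B_Z$ and replace $A_Z$ by the other one. Both arcs are
now owned.
\item \emph{$B_Z$ visits $\orig'$ after its first visit to $\orig$.} Replace the
part of $B_Z$ after that first visit by one loop, which is no longer. Now $B$
owns $Z$.
\item \emph{$B_Z$ visits $\orig'$ before $\orig$.} As it never returns to $z$, it
covers the long arc. As $A_Z$ avoids $\orig'$, it covers the short arc.
\item \emph{Neither walk visits $\orig'$.} Both stay on the path
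$Z\setminus\{\orig'\}$ and contain $z$. Each side of $z$ is owned, as in
Lemma~\ref{lem:tree}.
\end{itemize}
The replacements are spliced in at $\orig$, change nothing outside $Z$, and leave
us with a split. This settles the closed variant.

In the open variant one petal may remain, the one in which $B$ ends. The
predictions that $A$ visits there form a cyclic interval, and $B$ visits the
others. We use this interval and its complement as the pieces of that petal.
Over all petals there are $O(n^2)$ cyclic intervals of predictions, and we try
each of them.
\end{proof}

\subsection{Shortest walks without release times}\label{sec:tsp}

It remains to find, in time $O(n)$, a shortest walk from a point $s$ through a set
$X$ of at most $n$ points, with a prescribed or a free endpoint $e$. This also
implements the breaking rule. As in~\cite{Source}, we assume that the space has
been pruned to size $O(n)$, by deleting unused branches and petals and suppressing
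unused vertices of degree two, and that the points are sorted along the edges.

On a tree, the walk must use every edge of the subtree spanned by
$X\cup\{s,e\}$, and those off the path from $s$ to $e$ at least twice. A
depth-first traversal attains this bound. A free endpoint is best chosen in $X$
farthest from $s$.

On a circle, the given points cut the circle into gaps. A walk that avoids some
gap lives on a path, where the optimal length is found in constant time by the
tree rule. A walk that traverses all gaps has length at least the circumference
plus $d(s,e)$: if $s\ne e$, then by parity it traverses each gap of one of the
two arcs between $s$ and $e$ at least twice. A loop followed by a shortest path
attains this bound. We take the best of these $O(n)$ options.

On a flower, if all given points lie on one petal or on the stem, we are in a
previous case. Otherwise the walk passes through $\orig$ and decomposes into
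independent walks on the petals and the stem. Each of them visits $\orig$, starts
at $s$ if $s$ lies in its part and at $\orig$ otherwise, and likewise ends at $e$
or at $\orig$. We optimize them separately and splice them at $\orig$. A free
endpoint is assigned to the part in which it saves the most. This completes the
proof of Theorem~\ref{th:time}.\qed

\section{Conclusion}

The guarantees of~\cite{Source} follow from two facts. An optimal route for the
predicted instance satisfies~\eqref{eq:start} at half of its makespan, and a
server that walks no longer than it has waited stays close to the origin. The
resulting robustness of $5/2$ is optimal at consistency $3/2$ for the open
variant. We do not know whether it is optimal for the closed variant, nor the
best possible coefficient of $\eta$.

\begin{thebibliography}{99}

\bibitem{AKR}
N.~Ascheuer, S.~O. Krumke and J.~Rambau.
Online dial-a-ride problems: Minimizing the completion time.
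In \emph{STACS 2000}, LNCS 1770, 2000.

\bibitem{AFLST}
G.~Ausiello, E.~Feuerstein, S.~Leonardi, L.~Stougie and M.~Talamo.
Algorithms for the on-line travelling salesman.
\emph{Algorithmica}, 29(4):560--581, 2001.

\bibitem{BDT}
J.~Balig\'acs, Y.~Disser and L.~Thelen.
Improved bounds for online TSP on the half-line.
In \emph{SWAT 2026}. arXiv:2611.24385.

\bibitem{Source}
E.~Bampis, B.~Escoffier, T.~Gouleakis, N.~Hahn, K.~Lakis, G.~Shahkarami and
M.~Xefteris.
Learning-augmented online TSP on rings, trees, flowers and (almost) everywhere
else.
In \emph{ESA 2023}, LIPIcs 274, 12:1--12:17. Numbering refers to
arXiv:2305.02169.

\bibitem{BEHX}
E.~Bampis, B.~Escoffier, N.~Hahn and M.~Xefteris.
Online TSP with known locations. arXiv:2210.14722, 2022.

\bibitem{Bellman}
R.~Bellman.
Dynamic programming treatment of the travelling salesman problem.
\emph{Journal of the ACM}, 9(1):61--63, 1962.

\bibitem{Bernardini}
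G.~Bernardini, A.~Lindermayr, A.~Marchetti-Spaccamela, N.~Megow, L.~Stougie and
M.~Sweering.
A universal error measure for input predictions applied to online graph problems.
arXiv:2205.12850, 2022.

\bibitem{BS}
V.~Bonifaci and L.~Stougie.
Online $k$-server routing problems.
\emph{Theory of Computing Systems}, 45(3):470--485, 2009.

\bibitem{GLS}
T.~Gouleakis, K.~Lakis and G.~Shahkarami.
Learning-augmented algorithms for online TSP on the line.
In \emph{AAAI 2023}. arXiv:2206.00655.

\bibitem{HK}
M.~Held and R.~M. Karp.
A dynamic programming approach to sequencing problems.
\emph{Journal of the SIAM}, 10(1):196--210, 1962.

\bibitem{Hu}
H.-Y. Hu, H.-T. Wei, M.-H. Li, K.-M. Chung and C.-S. Liao.
Online TSP with predictions. arXiv:2206.15364, 2022.

\bibitem{Liang}
Y.-C. Liang, M.-H. Li, C.-S. Liao and C.~Stein.
Waiting is worth it and can be improved with predictions.
arXiv:2507.12822, 2025.

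\bibitem{Lipmann}
M.~Lipmann.
\emph{On-line Routing}. PhD thesis, Technische Universiteit Eindhoven, 2003.

\end{thebibliography}

\end{document}
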